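\documentclass{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathsf{M}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\Lim}{Lim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Exponential and Dual Utility Are the Only Additive Theories:\\
A Classification for Arbitrary Copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every bivariate copula, we determine all monotone, law invariant functionals of bounded random variables that are additive on the pairs having this copula. Each of them is the sum of a dual utility functional and a mixture of exponential certainty equivalents. The latter occur only on common ranges of ranks within which the two variables are exactly independent. We assume no continuity or convexity of the functional and no regularity of the copula. As a consequence, we characterize the preferences that satisfy the independence axiom for sums or convex combinations of outcomes under any prescribed dependence.

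\emph{AMS}: Primary: 91B16, 62H05. Secondary: 39B52, 60E15.
\end{abstract}

\section{Introduction}

An independence axiom requires that a preference between two prospects survive when both are combined with a third one. If combining means adding or averaging outcomes, the axiom is meaningful for distributions only after the dependence between the summands has been specified. Different specifications lead to different theories.

Two choices are well understood. Comonotonic summands lead to the dual utility theory of Yaari \cite{Yaari} (see also Schmeidler \cite{Schmeidler}). Independent summands lead to expected utility with an exponential utility function and, more generally, to averages of exponential certainty equivalents. This was proved by Mu, Pomatto, Strack, and Tamuz \cite{MPST}, following earlier work in actuarial science \cite{Gerber,GKLT}. Countermonotonic summands give only the expected value \cite{PWW}, and summands with common tail events single out subclasses of dual utility \cite{Huang,WangZitikis}.

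Dentcheva and Ruszczy\'nski \cite{DR} showed that the expected utility and dual utility theories have a common source: in both, the combination of prospects is a linear operation in a suitable vector space. It is natural to ask how many other theories can be obtained by combining prospects differently. For a general dependence structure no such vector space is available. Indeed, by a theorem of Frank \cite{Frank}, the addition of distributions under a fixed copula is associative only in exceptional cases.

We answer this question for every copula. Call a copula \emph{irreducible} if there is no level $p\in(0,1)$ such that the two ranks lie almost surely on the same side of $p$. Every copula with a positive density has this property. Theorem~\ref{t:irreducible} states that, for an irreducible copula other than independence, the only monotone additive functionals are combinations of the mean, the essential infimum, and the essential supremum. An arbitrary copula splits into a comonotonic part and irreducible blocks, and Theorem~\ref{t:main} gives the corresponding integral representation. It contains only dual utility terms and exponential certainty equivalents. Thus no copula produces a third theory.

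The setting and the method are described in \S\ref{s:setting}. Irreducible copulas, which present the main difficulty, are analyzed in \S\ref{s:irreducible}. In \S\ref{s:general}, we derive the general representation. The consequences for preferences among random variables are drawn in \S\ref{s:preferences}.

\section{Additive Functionals}
\label{s:setting}

\subsection{The Prospect Space and the Copula Sum}

As in \cite{DR}, the prospect space is the set $\Q$ of bounded, nondecreasing, left-continuous functions on $(0,1)$, that is, of quantile functions of bounded random variables. We identify a nondecreasing function with its left-continuous version. The pointwise order on $\Q$ is first order stochastic dominance. We write $\|f\|$ for the supremum norm, $\E f=\int_0^1 f(p)\,dp$, and $e_p=\one_{(p,1)}$ for $p\in[0,1]$. The \emph{primitive} of an integrable function $h$ is $p\mapsto\int_0^p h$.

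We say that $f_n\to f$ \emph{boundedly} if $\sup_n\|f_n\|<\infty$ and $f_n\to f$ in $\Lc_1(0,1)$. In this case $f_n\to f$ at every continuity point of $f$. A functional on $\Q$ is called \emph{continuous} if it is continuous along boundedly convergent sequences. By Helly's theorem, each set $\{f\in\Q:\|f\|\le m\}$ is compact in $\Lc_1(0,1)$.

Let $U$ and $V$ be uniform random variables on $(0,1)$, and let $C(p,q)=P(U\le p,V\le q)$ be their \emph{copula}. For $f,g\in\Q$, we define
\[
f\oplus g=\text{the quantile function of } f(U)+g(V).
\]
This operation is nondecreasing in both arguments, and $tf\oplus tg=t(f\oplus g)$ for $t\ge0$. For a constant $c$ we have $f\oplus c=c\oplus f=f+c$.

\begin{definition}
The class $\A=\A(C)$ consists of all functionals $\Phi:\Q\to\R$ such that, for all $f,g\in\Q$,
\[
f\le g\;\Longrightarrow\;\Phi(f)\le\Phi(g),\qquad\text{and}\qquad \Phi(f\oplus g)=\Phi(f)+\Phi(g).
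\]
\end{definition}

A monotone solution of Cauchy's equation is linear. Hence every $\Phi\in\A$ satisfies
\begin{equation}
\label{lip}
\Phi(f+c)=\Phi(f)+c\,\Phi(1),\qquad |\Phi(f)-\Phi(g)|\le\Phi(1)\|f-g\|.
\end{equation}
In particular, $\Phi(1)=0$ implies $\Phi=0$. The class $\A$ is closed under pointwise limits and under the rescalings $\Phi\mapsto\Phi(t\,\cdot)/t$, $t>0$. We fix a free ultrafilter on the positive integers and denote by $\Lim$ the limit of a bounded sequence along it.

Two symmetries will be used. \emph{Transposition} exchanges $U$ and $V$ and leaves $\A$ unchanged. \emph{Reflection} replaces $(U,V)$ by $(1-U,1-V)$ and $\Phi$ by $f\mapsto-\Phi\big(-f(1-\cdot)\big)$. It exchanges the roles of the two tails.

The following elementary comparison will be needed twice.

\begin{lemma}
\label{l:exchange}
Let $X$ and $Y$ be random variables, let $G$ and $H$ be disjoint events with $P(G)\ge P(H)$, and let $x\le y$. Suppose
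\[
X\le x,\ \ Y\ge y\ \text{ on } G,\qquad X\le y,\ \ Y\ge x\ \text{ on } H,
\]
and $P\big(\{X>c\}\setminus(G\cup H)\big)\le P\big(\{Y>c\}\setminus(G\cup H)\big)$ for all $c$. Then $P(X>c)\le P(Y>c)$ for all~$c$.
\end{lemma}
\begin{proof}
It suffices to compare the probabilities within $G\cup H$. If $c<x$, then $Y>c$ on all of this set. If $c\ge y$, then $X>c$ nowhere on it. If $x\le c<y$, then $X>c$ at most on $H$, while $Y>c$ at least on $G$.
\end{proof}

\subsection{Exponential Certainty Equivalents. Outline of the Method}

For $\gamma\in\R\setminus\{0\}$, the certainty equivalent of an exponential utility function is
\[
K_\gamma(f)=\frac1\gamma\log\int_0^1 e^{\gamma f(p)}\,dp.
\]
Its limits are $K_0(f)=\E f$, $K_{-\infty}(f)=f(0+)$, and $K_{\infty}(f)=f(1-)$. We denote by $\Pi(p,q)=pq$ the copula of independent variables. The operation $\oplus$ associated with $\Pi$ is convolution, which we denote by $*$. We shall use the following result.

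\begin{theorem}[{\cite[Thm.~1]{MPST}}]
\label{t:MPST}
A functional $\Phi$ belongs to $\A(\Pi)$ if and only if a finite nonnegative Borel measure $\mu$ on $[-\infty,\infty]$ exists such that $\Phi(f)=\int K_\gamma(f)\,\mu(d\gamma)$ for all $f\in\Q$.
\end{theorem}

\begin{definition}
A copula $C$ is \emph{irreducible} if $C(p,p)<p$ for all $p\in(0,1)$.
\end{definition}

Irreducibility and the condition $C\ne\Pi$ are preserved by both symmetries. For such copulas, our argument has four steps:
\begin{itemize}
\item Subtracting multiples of $f(0+)$ and $f(1-)$ makes $\Phi$ continuous;
\item Sums of many small risks converge to an isotonic projection, which provides transformations whose effect on $\Phi$ is known;
\item The part of $\Phi$ that is attracted by large and rare gains can be split off as a separate element of $\A$;
\item If $C\ne\Pi$, this part and its counterpart for losses must vanish, and a limit of large sums then identifies $\Phi$ with the mean.
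\end{itemize}

\section{Irreducible Copulas}
\label{s:irreducible}

Throughout this section, $C$ is irreducible.

\subsection{Automatic Continuity}

For $r\in(0,1)$, consider the supports in $(0,1)$ of the two measures $P(U\le r,\,V\in\cdot)$ and $P(U>r,\,V\in\cdot)$, and let $O(r)$ be their intersection. The supports are nonempty and relatively closed, and they cover $(0,1)$. By connectedness, every interval that meets both of them meets $O(r)$. In particular, $O(r)\neq\emptyset$.

\begin{lemma}
\label{l:domination}
Let $r\in(0,1)$, $v\in O(r)$, and $0<q<v<q'<1$. Then $\delta>0$ exists such that
\[
|\Phi(f)-\Phi(g)|\le\Phi(te_q)-\Phi(te_{q'})
\]
for all $\Phi\in\A$, all $t>0$, and all $f,g\in\Q$ that take values in $[0,t]$ and agree outside $(r-\delta,r+\delta)$.
\end{lemma}
\begin{proof}
Let $C^*(p,q)=P(U\le p\text{ or }V\le q)$. As $v\in O(r)$, we have $C(r,q')>C(r,q)$ and $C^*(r,q')>C^*(r,q)$. Choose $0<\delta<\min\{r,1-r\}$ so that
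\[
C(r-\delta,q')\ge C(r+\delta,q),\qquad C^*(r-\delta,q')\ge C^*(r+\delta,q).
\]
Let $F$ and $G$ be the distribution functions corresponding to $f$ and $g$. The functions $f$ and $g$ differ on the open interval between $F(x)$ and $G(x)$. Hence, for each $x$, either $F(x)=G(x)$ or both numbers lie in $[r-\delta,r+\delta]$. The distribution function corresponding to $f\oplus te_q$ equals $C(F(x),q)$ for $x<t$, and $C^*(F(x-t),q)$ for $x\ge t$. It is therefore nowhere larger than the one corresponding to $g\oplus te_{q'}$. Thus $g\oplus te_{q'}\le f\oplus te_q$. We apply $\Phi$ and then exchange the roles of $f$ and $g$.
\end{proof}

\begin{lemma}
\label{l:twopoint}
For $\Phi\in\A$ and $t>0$, the function $p\mapsto\Phi(te_p)$ is continuous on $(0,1)$.
\end{lemma}
\begin{proof}
The function is bounded and nonincreasing. Let $J(r)$ be the size of its jump at $r\in(0,1)$. Lemma~\ref{l:domination}, applied to $te_{r-\delta/2}$ and $te_{r+\delta/2}$, shows that $J(r)\le J(v)$ for all $v\in O(r)$.

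Suppose $J\not\equiv0$. The jumps are summable, so $J$ has a largest maximizer $r$, and $O(r)$ does not meet $(r,1)$. Since $P(U\le r,V>r)=r-C(r,r)>0$, we must have $P(U>r,V>r)=0$. Then $te_{1-x}\oplus te_{1-y}=te_{1-x-y}$ for $x,y\in[0,1-r]$. Consequently, the monotone function $x\mapsto\Phi(te_{1-x})$ is linear on $[0,2(1-r)]$. This yields $J(r)=0$, a contradiction.
\end{proof}

Discontinuities at the endpoints are possible. At the upper endpoint, they require that
\begin{equation}
\label{corner}
P(U>p,\,V>p)>0\quad\text{for all } p<1.
\end{equation}
Under \eqref{corner}, the functional $K_\infty$ belongs to $\A$.

\begin{lemma}
\label{l:weights}
For every $\Phi\in\A$, a number $\alpha^+(\Phi)\ge0$ exists such that
\[
\lim_{p\uparrow1}\Phi(te_p)=\alpha^+(\Phi)\,t,\qquad t\ge0.
\]
If $\alpha^+(\Phi)>0$, then \eqref{corner} holds. In all cases, $\Phi-\alpha^+(\Phi)K_\infty\in\A$.
\end{lemma}
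\begin{proof}
If \eqref{corner} fails, then $x\mapsto\Phi(te_{1-x})$ is linear near $0$, as in the preceding proof, and the limit is zero. Suppose \eqref{corner} holds. The variable $se_p(U)+te_p(V)$ lies between $s+t$ times the indicators of $\{U>p,V>p\}$ and $\{U>p\text{ or }V>p\}$. The probabilities of these events are positive and tend to zero. Hence the limit is additive and nondecreasing in $t$, and so it has the form $\alpha^+t$.

It remains to prove that $\Phi-\alpha^+K_\infty$ is monotone. Let $f\le g$, $d=g(1-)-f(1-)$, $t=1+\|f\|+\|g\|$, and $\varepsilon,p\in(0,1)$. By \eqref{corner}, for all $p'$ close to $1$ the events
\[
G=\{g(U)>g(1-)-\varepsilon,\ p<V\le p'\},\qquad H=\{V>p'\}
\]
satisfy $P(G)\ge P(H)$. We apply Lemma~\ref{l:exchange} to
\[
X=f(U)+(t+d-\varepsilon)e_{p'}(V),\qquad Y=g(U)+te_p(V),
\]
with $x=\|f\|$ and $y=g(1-)+t-\varepsilon$. It gives
\[
\Phi(f)+\Phi\big((t+d-\varepsilon)e_{p'}\big)\le\Phi(g)+\Phi(te_p).
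\]
Letting $p'\uparrow1$, then $p\uparrow1$, and then $\varepsilon\downarrow0$, we obtain $\Phi(f)+\alpha^+d\le\Phi(g)$.
\end{proof}

We denote by $\alpha^-(\Phi)$ the number $\alpha^+$ of the reflected functional, and we call $\alpha^+(\Phi)$ and $\alpha^-(\Phi)$ the \emph{tail weights} of $\Phi$.

\begin{lemma}
\label{l:continuity}
Let $\Phi_n\in\A$, with $\sup_n\Phi_n(1)<\infty$, and suppose both tail weights of $\Phi=\Lim_n\Phi_n$ are zero. If $f_n\to f$ boundedly, then $\Lim_n\Phi_n(f_n)=\Phi(f)$. In particular, every element of $\A$ with zero tail weights is continuous.
\end{lemma}
\begin{proof}
Let $m=2+\sup_n\|f_n\|$. We claim that for every $r\in(0,1]$ and $\varepsilon>0$ there is $\delta>0$ such that
\begin{equation}
\label{local}
\Lim_n|\Phi_n(g_n)-\Phi_n(g_n')|\le\varepsilon
\end{equation}
whenever $g_n,g_n'\in\Q$ have norms at most $m$ and agree outside $(r-\delta,r+\delta)$ for all large $n$. For $r<1$, Lemma~\ref{l:domination}, applied to $g_n+m$ and $g_n'+m$, bounds the left side by $\Phi(2me_q)-\Phi(2me_{q'})$. By Lemma~\ref{l:twopoint}, this is small when $q$ and $q'$ are close to $v\in O(r)$. For $r=1$, we have $g_n'\le g_n\oplus2me_{1-\delta}$, because the right side is at least $g_n$ everywhere and at least $m$ on $(1-\delta,1)$. By symmetry, the left side of \eqref{local} is at most $\Phi(2me_{1-\delta})$, which tends to zero with $\delta$.

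Now let $\varepsilon\in(0,1)$. Choose a step function $g\in\Q$ with $f+\varepsilon\le g\le f+2\varepsilon$, which is constant between consecutive points of a partition $0=r_0<\dots<r_k=1$. Choose $\delta$ so that \eqref{local} holds with $\varepsilon/k$ at each of the points $r_1,\dots,r_k$. For large $n$ we have $f_n\le g$ on every interval $(r_{i-1},r_i-\delta]$. Let $g_{n,i}\in\Q$ be equal to $g$ on $(0,r_i]$ and to $\max\{f_n,g\}$ on $(r_i,1)$. Then $g_{n,0}\ge f_n$ and $g_{n,k}=g$, and for large $n$ the functions $g_{n,i-1}$ and $g_{n,i}$ agree outside $(r_i-\delta,r_i]$. Therefore,
\[
\Lim_n\Phi_n(f_n)\le\Phi(g)+\varepsilon\le\Phi(f)+2\varepsilon\Phi(1)+\varepsilon.
\]
We let $\varepsilon\downarrow0$, and we obtain the reverse inequality by reflection. For the last assertion, take $\Phi_n=\Phi$ and apply the result to every subsequence of $\{f_n\}$.
\end{proof}

\subsection{Sums of Small Risks}

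For $g\in\Q$, we set $Tg(p)=\E[g(V)\mid U=p]$. Let $R$ be the metric projection of $\Lc_2(0,1)$ onto the closed convex cone of nondecreasing functions. It is classical that the primitive of $Rh$ is $\conv H$, the greatest convex minorant on $[0,1]$ of the primitive $H$ of $h$ (see, \emph{e.g.}, \cite[\S3]{NatileSavare}). Both $T$ and $R$ are nonexpansive in $\Lc_2(0,1)$, preserve the integral, and do not increase the essential supremum norm.

\begin{lemma}
\label{l:flow}
Let $f,g,g'\in\Q$. For each $n$, define $z_{n,0}=f$ and
\[
z_{n,k+1}=\big(z_{n,k}\oplus (g/n)\big)\oplus (g'/n),\qquad k=0,\dots,n-1.
\]
Then $z_{n,n}\to R(f+Tg+Tg')$ boundedly.
\end{lemma}
\begin{proof}
All the functions $z_k=z_{n,k}$ are bounded by $\|f\|+\|g\|+\|g'\|$. Let $\varepsilon=1/n$, $h=Tg+Tg'$, and $y_k=R(f+k\varepsilon h)$. We first show that
\begin{equation}
\label{semigroup}
y_{k+1}=R(y_k+\varepsilon h).
\end{equation}
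Let $F$ and $H$ be the primitives of $f$ and $h$, let $s=k\varepsilon$, and let $G=\conv(F+(s+\varepsilon)H)$. Since $F$ is convex, $(sG+\varepsilon F)/(s+\varepsilon)$ is a convex minorant of $F+sH$. Hence
\[
F+(s+\varepsilon)H\ \ge\ \conv(F+sH)+\varepsilon H\ \ge\ \frac{sG+\varepsilon\big(F+(s+\varepsilon)H\big)}{s+\varepsilon}\ \ge\ G.
\]
Taking convex minorants gives \eqref{semigroup}.

Among all couplings of two distributions, the comonotonic one minimizes the mean square distance. Thus, for $y,z\in\Q$,
\begin{align*}
\|(z\oplus\varepsilon g)-y\|_2^2&\le\E\big(z(U)+\varepsilon g(V)-y(U)\big)^2\\
&=\|z-y\|_2^2+2\varepsilon\langle Tg,z-y\rangle+\varepsilon^2\|g\|_2^2.
\end{align*}
We use this inequality for $g$ and for $g'$, together with $\|(z\oplus\varepsilon g)-z\|\le\varepsilon\|g\|$, to get
\[
\|z_{k+1}-y_{k+1}\|_2^2\le\|z_k-y_{k+1}\|_2^2+2\varepsilon\langle h,z_k-y_{k+1}\rangle+\varepsilon^2(\|g\|+\|g'\|)^2.
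\]
The variational inequality for the projection \eqref{semigroup} yields
\[
\varepsilon\langle h,z_k-y_{k+1}\rangle\le\langle y_{k+1}-y_k,\,z_k-y_{k+1}\rangle.
\]
Consequently, $\|z_{k+1}-y_{k+1}\|_2^2\le\|z_k-y_k\|_2^2+\varepsilon^2(\|g\|+\|g'\|)^2$. As $z_0=y_0$, we conclude that $\|z_n-y_n\|_2^2=O(1/n)$.
\end{proof}

\begin{remark}
The recursion in Lemma~\ref{l:flow} is a version of Brenier's transport-collapse scheme for scalar conservation laws \cite{Brenier84}. The description of such dynamics in the Hilbert space of quantile functions, and the projection formula, come from \cite{Brenier09,NatileSavare}.
\end{remark}

\begin{lemma}
\label{l:small}
If $\Phi\in\A$ is continuous, then
\begin{equation}
\label{flow}
\Phi\big(R(f+Tg)\big)=\Phi(f)+\Phi(1)\,\E g,\qquad f,g\in\Q.
\end{equation}
\end{lemma}
\begin{proof}
In Lemma~\ref{l:flow} we have $\Phi(z_{n,n})=\Phi(f)+n\Phi(g/n)+n\Phi(g'/n)$. Taking $f=g'=0$, we see that the limit
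\[
L(g)=\lim_{n\to\infty}n\Phi(g/n)=\Phi(RTg)
\]
exists. The first expression shows that $L\in\A$ and $L(1)=\Phi(1)$, and the second shows that $L$ is continuous. For general $f$ and $g'$, we obtain
\[
\Phi\big(R(f+Tg+Tg')\big)=\Phi(f)+L(g)+L(g').
\]
With $f=0$, this gives $L(g+g')=L(g)+L(g')$ for the pointwise sum. With $g'=0$, it reduces \eqref{flow} to the identity $L(g)=\Phi(1)\E g$.

The function $\varphi(p)=L(e_p)-\Phi(1)(1-p)$ is continuous on $[0,1]$ and vanishes at the endpoints. For $p\in(0,1)$, we have $e_p\oplus e_p=e_{p-d}+e_{p+d}$, where $d=p-C(p,p)>0$. Hence $2\varphi(p)=\varphi(p-d)+\varphi(p+d)$. If $\varphi$ or $-\varphi$ had a positive maximum, this equation would fail at the largest maximizer. Thus $\varphi=0$. Being additive for pointwise sums and monotone, $L$ is positively homogeneous. It therefore equals $\Phi(1)\E$ on step functions and, by \eqref{lip}, on $\Q$.
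\end{proof}

Let $Z$ be the set of all $r\in[0,1]$ with the following property: for every $q\in[0,1]$, each of the functions $C(\cdot,q)$ and $C(q,\cdot)$ agrees at $r$ with its least concave majorant. The set $Z$ is closed and contains $0$ and $1$. For $f\in\Q$, we denote by $\hat f\in\Q$ the function obtained by replacing $f$ with its average on each component of $[0,1]\setminus Z$. It is determined by the values of the primitive of $f$ on $Z$.

\begin{lemma}
\label{l:averaging}
If $\Phi\in\A$ is continuous, then for all $f\in\Q$:
\begin{itemize}
\item[\textup{(i)}] $\Phi(f)=\Phi(\hat f)$;
\item[\textup{(ii)}] $\Phi(f+h)=\Phi(f)+\Phi(1)\,\E h$, whenever $h=RTe_q+c$ with $q\in[0,1]$ and $c\in\R$.
\end{itemize}
\end{lemma}
\begin{proof}
The primitive of $Te_q$ is $H_q(p)=p-C(p,q)$.

(i) Let $r\notin Z$. After a transposition, if necessary, we can find $q$ and $a<r<b$ such that $H_q(r)>\ell(r)$, where $\ell$ is the chord of $H_q$ over $[a,b]$. Then $H_q\ge\ell+\varepsilon$ on a neighborhood $N\subset(a,b)$ of $r$, for some $\varepsilon>0$.

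Suppose the primitives $G$ and $G'$ of $g,g'\in\Q$ agree outside $N$, and let $t\varepsilon\ge\|G\|+\|G'\|$. An affine minorant of $G+tH_q$ is at most $t\ell+\|G\|$ on $[a,b]$. It is thus at most $G'+tH_q$ on $N$, and hence everywhere. By symmetry, $G+tH_q$ and $G'+tH_q$ have the same affine minorants. Therefore $R(g+tTe_q)=R(g'+tTe_q)$, and \eqref{flow} gives $\Phi(g)=\Phi(g')$.

Now consider all $g\in\Q$ with $\|g\|\le\|f\|$ and $\Phi(g)=\Phi(f)$, whose primitive $G$ agrees on $Z$ with that of $f$. They form a nonempty compact subset of $\Lc_1(0,1)$. Choose one that maximizes $\int_0^1G$. If $G$ were not affine near some $r\notin Z$, we could replace it by its chord on a small interval around $r$. By the preceding paragraph, we would remain in the set, while the integral would increase. Hence $G$ is affine on each component of $[0,1]\setminus Z$, that is, $g=\hat f$.

(ii) By \eqref{lip}, we may assume that $c=0$. The primitive $F$ of $f$ is convex, and so
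\[
F+\conv H_q\le\conv(F+H_q)\le F+H_q.
\]
The outer terms agree on $Z$. By (i), $\Phi(f+h)=\Phi\big(R(f+Te_q)\big)$. The assertion follows from \eqref{flow}, because $\E h=\E e_q$.
\end{proof}

\subsection{Separation of the Upper Tail}
\label{s:tail}

In this subsection, $\Phi\in\A$ is continuous and $\Phi(1)=1$. We define
\begin{equation}
\label{large}
\Phi_n(f)=\frac1n\Phi(nf),\qquad \Phi_\infty=\Lim_n\Phi_n,\qquad\beta=\alpha^+(\Phi_\infty).
\end{equation}
The functional $\Phi_\infty\in\A$ need not be continuous. In the setting of Theorem~\ref{t:MPST}, for example, $\beta$ is the $\mu$-measure of the set $\{\gamma>0\}$. We shall construct a counterpart of the integral over $\{\gamma\le0\}$ without having any representation at hand. The idea is to attach to a prospect a very large gain of small probability, which absorbs the weight $\beta$. A second, intermediate gain serves to control the cross terms that appear when two such prospects are added.

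Suppose $\beta>0$. Then \eqref{corner} holds, by Lemma~\ref{l:weights} applied to $\Phi_\infty$. Take any sequence $p_j\uparrow1$ in $(0,1)$, and any $p_j'\in(p_j,1)$ such that
\begin{equation}
\label{middle}
P\big(U,V\in(p_j,p_j']\big)\ge2(1-p_j').
\end{equation}
By \eqref{corner}, every $p_j'$ sufficiently close to $1$ has this property. We usually omit the index $j$. For $f,k\in\Q$ and large integers $s$ and $t$, we define an element of $\Q$ by
\[
B_{s,t}(f,k)=\begin{cases} f&\text{on }(0,p],\\ s&\text{on }(p,p'],\\ s+t+k&\text{on }(p',1),\end{cases}
\]
and we write $B_{s,t}=B_{s,t}(0,0)=se_p+te_{p'}$. For a bounded function $\varphi(s,t)$ defined for large $s$ and $t$, let
\[
\M\varphi=\Lim_n\frac1{n^2}\sum_{s,t=n}^{2n-1}\varphi(s,t).
\]
This average is linear, positive, symmetric in $s$ and $t$, and invariant under integer translations of $(s,t)$. It equals the limit of $\varphi$ as $s,t\to\infty$ whenever that limit exists. Finally, we set
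\begin{equation}
\label{D}
\Delta_j(f,k)=\M\big[\Phi(B_{s,t}(f,k))-\Phi(B_{s,t})\big],\qquad D(f)=\Lim_j\Delta_j(f,0).
\end{equation}
By \eqref{lip}, these quantities are well defined, and $\Delta_j$ is nondecreasing in both arguments.

\begin{lemma}
\label{l:split}
The functionals $D$ and $\Phi-D$ are continuous elements of $\A$, and $D(1)=1-\beta$.
\end{lemma}
\begin{proof}
We write $\Delta$ for $\Delta_j$. The symbol $o(1)$ denotes a quantity that tends to zero as $j\to\infty$, uniformly when the functions involved have norms bounded by a fixed integer $m$.

\emph{Step 1: The intermediate level has vanishing weight.} Let
\[
\sigma=\M\big[\Phi(B_{s+1,t})-\Phi(B_{s,t})\big],\qquad\tau=\M\big[\Phi(B_{s,t+1})-\Phi(B_{s,t})\big].
\]
The sum over $s$ in the definition of $\sigma$ telescopes. The functions $y\mapsto\Phi_n(xe_p+ye_{p'})$ are $1$-Lipschitz, and so they converge along the ultrafilter uniformly on $[1,2]$. Hence
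\[
\sigma=\int_1^2\big[\Phi_\infty(2e_p+ye_{p'})-\Phi_\infty(e_p+ye_{p'})\big]\,dy.
\]
For $x,y\ge0$, the function $xe_p+ye_{p'}$ lies between $(x+y)e_{p'}$ and $(x+y)e_p$. Thus its value under $\Phi_\infty$ tends to $\beta(x+y)$, and $\sigma\to\beta$. In the same way, $\tau\to\beta$. Translation invariance of $\M$ now gives
\begin{equation}
\label{shift}
\M\big[\Phi(B_{s\pm m,\,t\mp m}(f,k))-\Phi(B_{s,t})\big]=\Delta(f,k)\pm m(\sigma-\tau)=\Delta(f,k)+o(1).
\end{equation}
Moreover, $B_{s,t}(1,0)=1+B_{s-1,t}$. Hence $\Delta(1,0)=1-\sigma$ and $D(1)=1-\beta$.

\emph{Step 2: Only two events matter in a sum.} The events
\[
E_-=\{U\le p,\,V\le p\},\qquad E_+=\{U>p',\,V>p'\}
\]
have positive probabilities for large $j$. Suppose $f(U)+g(V)$ and $\tilde f(U)+\tilde g(V)$ have the same law on $E_-$, while $k(U)+l(V)$ and $\tilde k(U)+\tilde l(V)$ have the same law on $E_+$. We claim that
\begin{equation}
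\label{key}
\Delta(f,k)+\Delta(g,l)=\Delta(\tilde f,\tilde k)+\Delta(\tilde g,\tilde l)+o(1).
\end{equation}
Let all eight functions have norms at most $m$, and consider
\begin{align*}
X&=B_{s-m,\,t+m}(f,k)(U)+B_{t-m,\,s+m}(g,l)(V),\\
Y&=B_{s+m,\,t-m}(\tilde f,\tilde k)(U)+B_{t+m,\,s-m}(\tilde g,\tilde l)(V).
\end{align*}
The roles of $s$ and $t$ are exchanged in the second summands. The variables $X$ and $Y$ have the same law on $E_-$ and on $E_+$. If exactly one of $U$ and $V$ lies in $(p,p']$, then $X\le Y$. The remaining events are
\[
G=\{U,V\in(p,p']\},\qquad H=\{U\le p,\,V>p'\}\cup\{U>p',\,V\le p\}.
\]
On $G$, we have $X=s+t-2m$ and $Y=s+t+2m$. On $H$, both variables lie between these two numbers. By \eqref{middle}, $P(G)\ge P(H)$. Lemma~\ref{l:exchange} shows that $Y$ stochastically dominates $X$. We apply $\Phi$, use additivity, subtract $\Phi(B_{s,t})+\Phi(B_{t,s})$, and apply $\M$. In view of \eqref{shift} and the symmetry of $\M$, we obtain one inequality in \eqref{key}. The other follows by exchanging the two quadruples.

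\emph{Step 3: Two consequences.} If $E$ is an event of positive probability and $|X|\le m$, then $y\in\Q$ exists such that $\|y\|\le m$ and $y(U)$ has the same law as $X$ on $E$. Indeed, it suffices to compose the conditional quantile function of $X$, extended to $[0,1]$ by its one-sided limits, with the continuous function $u\mapsto P(U\le u\mid E)$. The same holds with $V$ in place of $U$.

Given $k$, choose $l$ so that $l(V)$ and $k(U)$ have the same law on $E_+$. By \eqref{key}, $\Delta(f,k)=\Delta(f,0)+\Delta(0,l)+o(1)$ for every $f$. Therefore,
\begin{equation}
\label{separable}
\Delta(g,k)-\Delta(f,k)=\Delta(g,0)-\Delta(f,0)+o(1).
\end{equation}
Given $f$ and $g$, choose $y_j$ so that $y_j(U)$ and $f(U)+g(V)$ have the same law on $E_-$. Since $P(E_-)\to1$, we have $y_j\to f\oplus g$ boundedly. By \eqref{key},
\begin{equation}
\label{almost}
\Delta(f,0)+\Delta(g,0)=\Delta(y_j,0)+o(1).
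\end{equation}

\emph{Step 4: Comparison with $\Phi$.} For $f\in\Q$ with $\|f\|\le m$, define $f^\sharp(u)=f(C(u,p))$, where $f(0)=f(0+)$. The law of $f^\sharp(U)$ on $\{V\le p\}$ is that of $f$ on $(0,p]$. As $u-(1-p)\le C(u,p)\le u$, we have $\|f-f^\sharp\|_1\le2m(1-p)$. By compactness, $\Phi$ is uniformly continuous on $\{\|f\|\le m\}$, and thus $\Phi(f^\sharp)=\Phi(f)+o(1)$.

Choose $k_f$ so that $k_f(V)$ and $f^\sharp(U)$ have the same law on $\{V>p'\}$. For large $s$ and~$t$,
\[
B_{s-m,\,t+m}(f,k_f)\le f^\sharp\oplus B_{s,t}\le B_{s+m,\,t-m}(f,k_f).
\]
By additivity and \eqref{shift}, $\Phi(f)=\Delta(f,k_f)+o(1)$. If $f\le g$, then $k_f\le k_g$ on $(p',1)$, and so $\Delta(g,k_f)\le\Delta(g,k_g)$. Using \eqref{separable} with $k=k_f$, we obtain
\begin{equation}
\label{dominated}
0\le\Delta(g,0)-\Delta(f,0)\le\Phi(g)-\Phi(f)+o(1),\qquad f\le g.
\end{equation}
Hence $D$ and $\Phi-D$ are monotone. For arbitrary $f$ and $g$, relation \eqref{dominated} yields
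\[
|\Delta(g,0)-\Delta(f,0)|\le\Phi(\max\{f,g\})-\Phi(\min\{f,g\})+o(1).
\]
This shows that $D$ is continuous. It also allows us to replace $y_j$ by $f\oplus g$ in \eqref{almost}, with an error tending to zero. Thus $D$ is additive, and so is $\Phi-D$.
\end{proof}

\subsection{Representation}

\begin{lemma}
\label{l:notails}
Suppose $C\ne\Pi$, and let $\Phi\in\A$ be continuous, with $\Phi(1)=1$. Then both tail weights of the functional $\Phi_\infty$ in \eqref{large} are zero.
\end{lemma}
\begin{proof}
By reflection, it suffices to prove that $\beta=0$. Suppose $\beta>0$. We distinguish two cases.

\emph{Case 1: $C(r,q)>rq$ for some $r$ and $q$.} The primitive $H_q$ of $Te_q$ satisfies $H_q(r)<rH_q(1)$. Hence $\conv H_q$ is not affine, and $RTe_q$ is not constant. Let $h=RTe_q+c$, with $c$ chosen so that $h(1-)=0$. Then $\E h<0$. By Lemma~\ref{l:averaging}(ii), $\Phi(B_{s,t}+h)-\Phi(B_{s,t})=\E h$. Since
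\[
\|B_{s,t}+h-B_{s,t}(h,0)\|\le|h(p_j)|\to0,
\]
we obtain $D(h)=\E h$. On the other hand, Lemma~\ref{l:split} allows us to apply Lemma~\ref{l:averaging}(ii) to $D$, with $f=0$. This gives $D(h)=(1-\beta)\E h$, a contradiction.

\emph{Case 2: $C\le\Pi$.} The concave majorants in the definition of $Z$ are now linear, and
\[
Z=\{r: C(r,q)=C(q,r)=rq\text{ for all }q\}\ne[0,1].
\]
The point $1$ is an accumulation point of $Z$. Otherwise, some interval $(a,1)$ is a component of the complement of $Z$. Lemma~\ref{l:averaging}(i) then gives $\Phi_n(e_p)\le(1-p)/(1-a)$ for all $n$ and all $p>a$, which implies $\beta=0$. We may therefore choose the numbers $p_j$ and $p_j'$ of \S\ref{s:tail} in $Z$.

If $g=\hat g$, then each set $\{g\le x\}$ is, up to a null set, an interval $(0,q)$ with $q\in Z$. Thus $g(V)$ is independent of $U$, and $f\oplus g=f*g$ for all $f\in\Q$. Let $\Sc$ be the set of finite convolutions of such functions $g$. By induction,
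\begin{equation}
\label{convolution}
\Psi(f*g)=\Psi(f)+\Psi(g),\qquad\Psi\in\A,\ f\in\Q,\ g\in\Sc.
\end{equation}
The semigroup $(\Q,*)$ is commutative, and so it has an invariant mean \cite{Day}. Let $\tilde\Phi(g)$ be the mean of the bounded function $f\mapsto\Phi(f*g)-\Phi(f)$. Positivity and invariance of the mean show that $\tilde\Phi\in\A(\Pi)$. By \eqref{convolution}, $\tilde\Phi=\Phi$ on $\Sc$. Theorem~\ref{t:MPST} provides a probability measure $\mu$ such that
\begin{equation}
\label{onS}
\Phi(g)=\int_{[-\infty,\infty]}K_\gamma(g)\,\mu(d\gamma),\qquad g\in\Sc.
\end{equation}

Let $g=\hat g$. Since $p,p'\in Z$, both $B_{s,t}(g,0)$ and $B_{s,t}$ belong to $\Sc$. The difference $K_\gamma(B_{s,t}(g,0))-K_\gamma(B_{s,t})$ is bounded by $\|g\|$. As $s,t\to\infty$, it tends to $0$ if $\gamma>0$, to $\int_0^pg$ if $\gamma=0$, and to $K_\gamma\big(g(p\,\cdot)\big)$ if $\gamma<0$. We use \eqref{onS} in \eqref{D} and apply dominated convergence twice, first as $s,t\to\infty$ and then as $p\uparrow1$. The result is $D(g)=\int_{[-\infty,0]}K_\gamma(g)\,\mu(d\gamma)$. Therefore, the functional $\Psi=\Phi-D$ satisfies
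\begin{equation}
\label{upper}
\Psi(g)=\int_{(0,\infty]}K_\gamma(g)\,\mu(d\gamma)
\end{equation}
whenever $g=\hat g$. By Lemma~\ref{l:split}, $\Psi$ is a continuous element of $\A$, and by \eqref{convolution}, equation \eqref{upper} extends to all $g\in\Sc$. Continuity gives $\mu(\{\infty\})\le\Psi(e_{p_j})\to0$.

Fix $q\in Z\cap(0,1)$ and let $g=(2e_q)*(4e_q)*\dots*(2^ne_q)\in\Sc$. Each value of $g$ has probability at most $\max\{q,1-q\}^n$. As $Z\ne[0,1]$, we have $g\ne\hat g$ for large $n$. Jensen's inequality then gives $K_\gamma(g)>K_\gamma(\hat g)$ for all $\gamma\in(0,\infty)$. However, $\Psi(g)=\Psi(\hat g)$, by Lemma~\ref{l:averaging}(i). Thus $\mu\big((0,\infty]\big)=0$ and $\beta=\Psi(1)=0$, a contradiction.
\end{proof}

\begin{remark}
Averaging increments with an invariant mean, as in the definitions of $\Delta_j$ and $\tilde\Phi$, is a standard device of nonlinear functional analysis (see, \emph{e.g.}, \cite[Ch.~7]{BL}).
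\end{remark}

We are ready to describe $\A$ in the irreducible case.

\begin{theorem}
\label{t:irreducible}
Suppose $C$ is irreducible and $C\ne\Pi$. Then $\Phi\in\A(C)$ if and only if
\[
\Phi(f)=\lambda_0\,\E f+\lambda_-f(0+)+\lambda_+f(1-),\qquad f\in\Q,
\]
where the coefficients are nonnegative, $\lambda_+=0$ unless \eqref{corner} holds, and $\lambda_-=0$ unless $C(p,p)>0$ for all $p>0$.
\end{theorem}
\begin{proof}
The mean is always additive. The functionals $f(1-)$ and $f(0+)$ are additive under the stated conditions, which say that $(1,1)$ and $(0,0)$, respectively, belong to the support of $(U,V)$. This proves sufficiency.

Let $\Phi\in\A$. By Lemma~\ref{l:weights} and its reflection, we can subtract admissible multiples of $f(1-)$ and $f(0+)$ and obtain an element of $\A$ with zero tail weights. Neither subtraction affects the opposite tail weight. The remainder is continuous, by Lemma~\ref{l:continuity}. We may thus assume that $\Phi$ is continuous and $\Phi(1)=1$, and we have to prove that $\Phi=\E$.

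Define $\Phi_n$ and $\Phi_\infty$ by \eqref{large}. By Lemmas~\ref{l:notails} and~\ref{l:continuity}, $\Phi_\infty$ has zero tail weights and is continuous. Given $g\in\Q$, consider the functions $z_{n,n}$ of Lemma~\ref{l:flow}, with $f=g'=0$. They converge boundedly to $RTg$, and additivity gives
\[
\Phi_n(z_{n,n})=n\Phi_n(g/n)=\Phi(g)\quad\text{for every } n.
\]
Lemma~\ref{l:continuity} yields $\Phi(g)=\Phi_\infty(RTg)$. By Lemma~\ref{l:small}, applied to $\Phi_\infty$, the right side equals $\E g$.
\end{proof}

\begin{remark}
For $V=1-U$, only the mean remains. This case follows from the theorem of Principi, Wakker, and Wang \cite[Thm.~1]{PWW}, which does not require law invariance. Their proof starts from the fact that $X$ and $-X$ form an admissible pair, and this fact has no counterpart for a general copula. Theorem~\ref{t:irreducible} is also related to the results on collapse to the mean in \cite{BKMS,Liebrich}. Those rest on convexity or on consistency with the convex order, neither of which is assumed here.
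\end{remark}

\section{General Copulas}
\label{s:general}

\subsection{Decomposition into Blocks}

Let $C$ now be arbitrary. We recall its ordinal sum decomposition (see \cite[\S3.2.2]{Nelsen}). The set
\[
\Gamma=\{p\in[0,1]:C(p,p)=p\}
\]
is closed and contains $0$ and $1$. We call the components $I=(a,b)$ of its complement \emph{blocks}. For $p\in\Gamma$, the events $\{U\le p\}$ and $\{V\le p\}$ coincide almost surely. Applying this to a countable dense subset of $\Gamma$, we see that almost surely either $U=V\in\Gamma$, or $U$ and $V$ lie in the same block.

For a block $I=(a,b)$, let $C_I$ be the copula of $(U,V)$ conditioned on $U\in I$, and let $\oplus_I$ be the corresponding operation. The copula $C_I$ is irreducible. We call $I$ a \emph{product block} if $C_I=\Pi$. For $f\in\Q$, we define $f_I\in\Q$ by $f_I(x)=f\big(a+(b-a)x\big)$.

Given $f,g\in\Q$, consider the function $z$ on $(0,1)$ determined by
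\begin{equation}
\label{blocks}
z=f+g\ \text{ on }\Gamma\cap(0,1),\qquad z_I=f_I\oplus_Ig_I\ \text{ for every block }I.
\end{equation}
Its values on $(a,b)$ lie between $(f+g)(a+)$ and $(f+g)(b-)$, and so it is nondecreasing. It has the law of $f(U)+g(V)$. Hence $z$ and $f\oplus g$ agree outside a countable set and have the same one-sided limits. In particular,
\begin{equation}
\label{plain}
f\oplus g=f+g,\quad\text{if on each block at least one of $f$ and $g$ is constant.}
\end{equation}

Finally, we define
\begin{align*}
\Gamma_+&=\big\{p\in\Gamma: P\big(U,V\in(p,p+\varepsilon)\big)>0\text{ for all }\varepsilon>0\big\},\\
\Gamma_-&=\big\{p\in\Gamma: P\big(U,V\in(p-\varepsilon,p)\big)>0\text{ for all }\varepsilon>0\big\}.
\end{align*}
A point of $\Gamma\setminus\{1\}$ can fail to be in $\Gamma_+$ only if it is the left endpoint of a non-product block. The symmetric statement holds for $\Gamma_-$.

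\subsection{Integral Representation}

The next theorem is the main result of the paper.

\begin{theorem}
\label{t:main}
Let $C$ be any copula. A functional $\Phi$ belongs to $\A(C)$ if and only if, for all $f\in\Q$,
\begin{equation}
\label{main}
\begin{split}
\Phi(f)={}&\int_0^1f(p)\,dw(p)+\sum_{p\in\Gamma_+}\lambda_p^+f(p+)+\sum_{p\in\Gamma_-}\lambda_p^-f(p-)\\
&+\sum_{\textup{product blocks }I}\ \int_{\R\setminus\{0\}}K_\gamma(f_I)\,\mu_I(d\gamma),
\end{split}
\end{equation}
where
\begin{itemize}
\item[\textup{(i)}] $w:[0,1]\to\R$ is continuous, nondecreasing, and affine on every block;
\item[\textup{(ii)}] the numbers $\lambda_p^\pm$ are nonnegative and summable;
\item[\textup{(iii)}] the $\mu_I$ are nonnegative Borel measures with summable total masses.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Sufficiency.} All terms in \eqref{main} are monotone, and we verify their additivity from \eqref{blocks}. The measure $dw$ is atomless, and its restriction to a block is a multiple of the Lebesgue measure. Hence the first term is additive. If $p\in\Gamma_+$ is the left endpoint of a block $I$, then $(0,0)$ is in the support of $C_I$, and $f(p+)=f_I(0+)$ is additive. Any other $p\in\Gamma_+$ is a limit from the right of points of $\Gamma$, at which $z=f+g$. The terms $f(p-)$ are treated symmetrically. The last sum is additive because $K_\gamma\in\A(\Pi)$.

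\emph{Necessity.} Let $\Phi\in\A(C)$ and let $I=(a,b)$ be a block. For $g\in\Q$ and $m\ge\|g\|$, denote by $J_mg\in\Q$ the function which equals $-m$ on $(0,a]$, equals $m$ on $(b,1)$, and satisfies $(J_mg)_I=g$. By \eqref{blocks},
\[
J_mg\oplus J_{m'}g'=J_{m+m'}(g\oplus_Ig').
\]
It follows that
\[
\Phi_I(g)=\Phi(J_mg)-\Phi(J_m0)
\]
does not depend on $m$ and belongs to $\A(C_I)$.

Suppose $f\in\Q$ takes values in $[0,\lambda]$, equals $0$ on $(0,a]$, and equals $\lambda$ on $(b,1)$. Then $J_\lambda f_I=f+\lambda(e_a-1)$ and $J_\lambda0=\lambda e_b+\lambda(e_a-1)$. By \eqref{plain},
\begin{equation}
\label{oneblock}
\Phi_I(f_I)=\Phi(f)-\Phi(\lambda e_b).
\end{equation}
In particular, $\Phi_I(1)=\Phi(e_a)-\Phi(e_b)$, and so $\sum_I\Phi_I(1)\le\Phi(1)$. Therefore, the functional
\[
\Psi(f)=\Phi(f)-\sum_I\Phi_I(f_I)
\]
is well defined, additive for $\oplus$, and Lipschitz continuous in the supremum norm.

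For $p\in\Gamma$, the function $\lambda\mapsto\Psi(\lambda e_p)$ is continuous and additive on $[0,\infty)$, and hence linear. For $f$ as in \eqref{oneblock}, the functions $f$ and $\lambda e_b$ agree on all other blocks, and thus $\Psi(f)=\lambda\Psi(e_b)$. In particular, $\Psi(e_p)=\Psi(e_b)$ for all $p\in[a,b]$. Now consider a step function $c+\sum_i\lambda_ie_{p_i}$ with $\lambda_i\ge0$. We group the terms whose points $p_i$ lie in the same block and apply \eqref{plain} repeatedly. This gives
\begin{equation}
\label{steps}
\Psi\Big(c+\sum_i\lambda_ie_{p_i}\Big)=c\,\Psi(1)+\sum_i\lambda_i\Psi(e_{p_i}).
\end{equation}

The function $W(p)=\Psi(1)-\Psi(e_p)$ is constant on the closure of each block. It is nondecreasing, because for $p<p'$ in $\Gamma$ we have
\[
W(p')-W(p)=\Phi(e_p)-\Phi(e_{p'})-\sum_{(a,b)\subset(p,p')}\big[\Phi(e_a)-\Phi(e_b)\big]\ge0,
\]
where the sum runs over blocks. Let $w_0$ be the continuous part of $W$. Then
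\begin{align*}
\Psi(f)=\int_0^1f\,dw_0&+\sum_{p<1}\big[W(p+)-W(p)\big]f(p+)\\
&+\sum_{p>0}\big[W(p)-W(p-)\big]f(p-).
\end{align*}
Indeed, both sides equal $W(1)-W(r)$ for $f=e_r$. By \eqref{steps}, they agree on step functions, and by uniform approximation they agree on $\Q$. The function $w_0$ is constant on blocks. If $W(p+)>W(p)$, then $p\in\Gamma$ and $p$ is not the left endpoint of a block, and so $p\in\Gamma_+$. Similarly, $W(p)>W(p-)$ implies $p\in\Gamma_-$. Thus $\Psi$ has the form \eqref{main}.

It remains to add the terms $\Phi_I(f_I)$. They are described by Theorem~\ref{t:MPST} for product blocks and by Theorem~\ref{t:irreducible} for all other blocks. A multiple of $\E f_I$ contributes to $w$ a continuous function which is affine on $I$ and constant on either side of it. Multiples of $f_I(0+)=f(a+)$ and $f_I(1-)=f(b-)$ occur only if $a\in\Gamma_+$ and $b\in\Gamma_-$, respectively. The remaining terms form the last sum in \eqref{main}. All series converge, because $\sum_I\Phi_I(1)<\infty$.
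\end{proof}

The first line of \eqref{main} is a dual utility functional, that is, a Choquet integral with respect to a distorted probability, where the distortion may be discontinuous. In the second line, $K_\gamma(f_I)$ is the exponential certainty equivalent of the prospect, conditional on its rank being in $I$.

\begin{remark}
If $U=V$, there are no blocks, and \eqref{main} is the representation of dual utility in \cite{DR,Schmeidler,Yaari}. If $C=\Pi$, it reduces to Theorem~\ref{t:MPST}, which we have used and not reproved. Wang and Zitikis \cite{WangZitikis} and Huang \cite{Huang} impose additivity on \emph{all} pairs that share prescribed tail events. Such families include the comonotonic pairs, and so the functional is comonotonic additive from the outset. The affinity of the distortion on the intervals between the prescribed levels appears in \cite[Thm.~2]{Huang}. In Theorem~\ref{t:main}, a single copula is given, and comonotonic additivity is a conclusion: it holds whenever $C$ has no product block. For example, if $\Gamma=\{0,p,1\}$ and neither block is a product block, then the continuous elements of $\A(C)$ are the nonnegative combinations of the lower and upper expected shortfalls at level $p$.
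\end{remark}

\begin{corollary}
\label{c:separation}
The class $\A(C)$ separates the points of $\Q$ if and only if every block of $C$ is a product block.
\end{corollary}
\begin{proof}
On a non-product block $(a,b)$, formula \eqref{main} depends only on $f(a+)$, $f(b-)$, and $\int_a^bf$. These do not determine $f$ there. If all blocks are product blocks, then the numbers $K_\gamma(f_I)$ determine each $f_I$. Moreover, $\Gamma_-=\Gamma\setminus\{0\}$, and so the functionals $f(p-)$ determine $f$ outside the blocks.
\end{proof}

\begin{remark}
The copulas in Corollary~\ref{c:separation} are those for which Frank \cite{Frank} found the operation $\oplus$ to be associative. For all other copulas, Theorem~\ref{t:main} specifies exactly what information about a distribution a monotone additive functional can retain.
\end{remark}

\section{Preferences Among Random Variables}
\label{s:preferences}

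Let $\mathcal{X}$ be the space of bounded random variables on an atomless probability space, with the norm of $\Lc_\infty$. We may assume that $U$ and $V$ are defined on this probability space. A pair $(X,W)$ \emph{has copula} $C$ if it has the same law as $\big(F_X^{-1}(U),F_W^{-1}(V)\big)$, where $F_X^{-1}$ denotes the quantile function of $X$. Theorem~\ref{t:main} thus describes all monotone, law invariant functionals on $\mathcal{X}$ that are additive on such pairs.

We call a total preorder $\succeq$ on $\mathcal{X}$ \emph{regular} if it is law invariant, is monotonic with respect to the almost sure order, has norm-closed upper and lower level sets, and strictly prefers larger constants to smaller ones. We consider two axioms. In both, $X$, $Y$, and $W$ range over all elements of $\mathcal{X}$ such that $(X,W)$ and $(Y,W)$ have copula $C$.
\begin{description}
\item[\emph{$C$-Independence Axiom for Sums:}]
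\[
X\succeq Y\;\Longrightarrow\;X+W\succeq Y+W.
\]
\item[\emph{$C$-Independence Axiom for Convex Combinations:}]
\[
X\succeq Y\;\Longrightarrow\;\theta X+(1-\theta)W\succeq\theta Y+(1-\theta)W,\quad\forall\,\theta\in(0,1).
\]
\end{description}
For $C=\Pi$, the first axiom is the invariance to independent background risk studied in \cite{MPST}. For $U=V$, the second is Yaari's dual independence axiom.

\begin{theorem}
\label{t:preferences}
Let $C$ be any copula, and let $\succeq$ be a regular preorder on $\mathcal{X}$.
\begin{itemize}
\item[\textup{(i)}] The $C$-independence axiom for sums holds if and only if $\succeq$ has a numerical representation $X\mapsto\Phi(F_X^{-1})$, with $\Phi$ of the form \eqref{main} and $\Phi(1)=1$.
\item[\textup{(ii)}] The $C$-independence axiom for convex combinations holds if and only if $\succeq$ has such a representation with all $\mu_I=0$. In particular, it is then a dual utility preference.
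\end{itemize}
\end{theorem}
\begin{proof}
We transfer the preorder to $\Q$ by identifying $f$ with $f(U)$. For $f\in\Q$, the sets $\{c\in\R:c\succeq f\}$ and $\{c\in\R:f\succeq c\}$ are closed and nonempty, and they cover $\R$. Hence they have a common point $\Phi(f)$, which is unique. The certainty equivalent $\Phi$ is monotone, represents $\succeq$, and satisfies $\Phi(c)=c$.

(i) The axiom implies that $f\oplus h\sim g\oplus h$ whenever $f\sim g$. Therefore,
\[
f\oplus g\ \sim\ \Phi(f)\oplus g\ =\ g\oplus\Phi(f)\ \sim\ \Phi(g)+\Phi(f).
\]
Thus $\Phi\in\A(C)$, and Theorem~\ref{t:main} applies. The converse follows from the additivity of \eqref{main}.

(ii) With $W=0$, the axiom gives $\Phi(\theta f)=\theta\Phi(f)$ for $\theta\in(0,1)$, and hence for all $\theta>0$. The case $\theta=1/2$ then yields the axiom for sums, so that \eqref{main} holds. We substitute it in the identity $\Phi(f)=\Phi(tf)/t$ and let $t\to\infty$. For a product block $I=(a,b)$, the quantity $K_\gamma(tf_I)/t=K_{t\gamma}(f_I)$ tends to $f(b-)$ if $\gamma>0$, and to $f(a+)$ if $\gamma<0$. As $a\in\Gamma_+$ and $b\in\Gamma_-$, dominated convergence gives a representation \eqref{main} with all $\mu_I=0$. Conversely, such a functional is additive and positively homogeneous, which implies the axiom.
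\end{proof}

\begin{corollary}
Suppose $C$ is irreducible. A regular preorder that satisfies the $C$-independence axiom for sums, has a continuous certainty equivalent, and is not risk-neutral exists if and only if $C=\Pi$.
\end{corollary}
\begin{proof}
For $C=\Pi$, any $K_\gamma$ with $\gamma\in\R\setminus\{0\}$ provides an example. For $C\ne\Pi$, continuity excludes the terms $f(0+)$ and $f(1-)$ in Theorem~\ref{t:irreducible}, and the certainty equivalent is the mean.
\end{proof}

For instance, invariance to background risk under one Gaussian copula with correlation $0<|\varrho|<1$ forces risk neutrality of such a preorder, however small $\varrho$ may be.

\end{document}
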